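\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\Trial}{\textsf{Trial}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bW}{\boldsymbol{W}}

\title{Adaptivity helps for testing\\ intersecting families and $2$-monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give adaptive one-sided testers for intersectingness and for
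$2$-monotonicity over $\zo^n$ that make $2^{o(\sqrt n)}$ queries at any
constant distance. Nonadaptive one-sided testers for either property need
$2^{\Omega(\sqrt n)}$ queries \cite{CDLNS,GKW}, so adaptivity saves a
superpolynomial factor. For $k$-uniform families with $n=2k+d$ and $d$
constant, we test intersectingness with $O(n^5)$ adaptive queries, while
nonadaptive testers need $\Omega(n^{d/2})$ even with two-sided error.
\end{abstract}

\newpage
{\small\tableofcontents}
\newpage

\section{Introduction}

An $\eps$-tester for a property of Boolean functions queries an unknown
$f:\zo^n\to\zo$. With probability at least $2/3$, it must accept if $f$ has
the property, and reject if $f$ is \emph{$\eps$-far} from it, meaning that at
least $\eps 2^n$ values would have to change. The tester is \emph{one-sided}
if it never rejects a function with the property, and \emph{nonadaptive} if
it chooses all queries before seeing any answer. Monotonicity has a tester
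with both features that makes $\tilde O(\sqrt n/\eps^2)$ queries \cite{KMS}.

Two close relatives of monotonicity behave very differently. A function $f$
is \emph{intersecting} if any two points of $f^{-1}(1)$ have a $1$ in a common
coordinate. It is \emph{$k$-monotone} if there is no chain
$x_1\preceq\cdots\preceq x_{k+1}$ in the coordinatewise order on which $f$
reads $1,0,1,\ldots$. For small constant $\eps$, nonadaptive one-sided testers
need $2^{\Omega(\sqrt n)}$ queries for intersectingness \cite{CDLNS} and for
$2$-monotonicity \cite{GKW}. This nearly matches the $2^{O(\sqrt n\log n)}$
upper bounds of \cite{CDLNS,CGGKW}. These results leave open whether an
adaptive tester can get below $2^{\Omega(\sqrt n)}$.

\subsection{Our Results}

We show that it can. Our theorem also covers \emph{erasure-resilient}
monotonicity testing \cite{DRTV,PRW}. There the input is a partial function
$f:\zo^n\to\{0,1,\bot\}$, to be accepted if some completion is monotone and
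rejected if every completion is $\eps$-far from monotone.

\begin{theorem}\label{thm:main}
Let $2^{-n^{1/4}}\le\eps\le 1/2$. Intersectingness, $2$-monotonicity,
$3$-monotonicity, and monotonicity with any fraction of erasures all have
adaptive one-sided $\eps$-testers with query complexity
\begin{equation}\label{eq:q}
\exp\left(O\left(\sqrt{n\log(1/\eps)}\cdot
\frac{(\log\log n)^{3/2}}{\sqrt{\log n}}\right)\right).
\end{equation}
\end{theorem}

For intersectingness, the nonadaptive one-sided lower bound of \cite{CDLNS} is
$2^{\Omega(\sqrt{n\log(1/\eps)})}$ for all $\eps$ in this range below an
absolute constant. It exceeds every fixed power of \eqref{eq:q}. The same
holds for $2$- and $3$-monotonicity at small constant $\eps$, by \cite{GKW}.
Theorem~\ref{thm:main} decides whether adaptivity helps one-sided testers for
these properties. It does not determine their adaptive complexity: the
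exponent drops below the nonadaptive lower bound by a factor of only
$(\log n)^{1/2-o(1)}$.

Next we consider $k$-uniform families, following Haviv and Parnas \cite{HP}.
A family $\mathcal F\subseteq\binom{[n]}k$ is $\eps$-far from intersecting if
more than $\eps\binom nk$ sets must be removed to make it intersecting. When
$n$ is close to $2k$, we obtain a separation that also holds against
two-sided testers.

\begin{theorem}\label{thm:uniform}
Let $n=2k+d$ with $d\ge2$. Intersectingness of $k$-uniform families has an
adaptive one-sided $\eps$-tester with $n^5\cdot(2/\eps)^{d^{O(d^2)}}$ queries.
On the other hand, for constant $d$ and $\eps\le2^{-d-4}$, every nonadaptive
$\eps$-tester makes $\Omega(n^{d/2})$ queries.
\end{theorem}

Both upper bounds come from one search algorithm. Write $\Lambda_p$ for the
layer of points of weight $p$ in $\zo^n$, and let
$N:=\binom n{\lfloor n/2\rfloor}$. A \emph{matching from $A$ to $B$} is a set
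of pairs $(a,b)\in A\times B$ with $a\preceq b$ in which no first entry and no
second entry repeats. We add and subtract points in $\mathbb Z^n$, and write
$LU$ for the sumset $U+\cdots+U$ with $L$ summands.

\begin{theorem}\label{thm:core}
There is an algorithm with the following guarantee. It is given $p$, $L\ge2$,
$\alpha\ge1$, a set $U\subseteq\Lambda_s$ of size $\Delta$, and membership
oracles for $A\subseteq\Lambda_p$ and $B\subseteq\Lambda_{p+Ls}$. It makes
\[
\Delta^5\cdot\exp\big(\alpha\cdot L^{O(L^2)}\big)
\]
queries. If there is a matching from $A$ to $B$ of size at least
$e^{-\alpha}N$ whose pairs all satisfy $b-a\in LU$, then with probability at
least $0.8$ it finds $a\in A$ and $b\in B$ with $a\preceq b$.
\end{theorem}

Guessing the $L$ summands of $b-a$ would cost $\Delta^L$. In
Theorem~\ref{thm:core} the exponent of $\Delta$ does not depend on $L$.

\subsection{Technical Overview}

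Each of our testing problems reduces to the following task: given oracles for
sets $A$ and $B$ joined by a large matching, find one comparable pair. The
nonadaptive lower bounds hide a set $S$ of variables and arrange that the way
up from $a\in A$ to $B$ uses mostly variables of $S$. On those instances an
adaptive algorithm could try to learn $S$. In general, however, the useful
variables change with $a$, and the points between $a$ and its partner may lie
in neither set. So the algorithm gets no sign of progress along the way.

\subsubsection{Extrapolating from One Step}

Our algorithm chooses all $L$ steps by looking at $A$ near $a$. Let $\deg(y)$
be the number of $a\in A$ with $y-a\in U$. Fix $b\in(A+LU)\cap\zo^n$. Han's
inequality \cite{Han}, applied to a uniformly random representation
$b=a+u_1+\cdots+u_L$, gives
\[
\sum_{a+u_1+\cdots+u_L=b}\ \prod_{t=1}^L\frac1{\deg(a+u_t)}\ \ge\ 1 .
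\]
This suggests drawing the steps independently, each with probability
proportional to $1/\deg(a+u)$. The normalizing factors
$Z(a)=\sum_u1/\deg(a+u)$, taken over the $u$ with $a+u\in\zo^n$, sum to at most
$N$ over $a\in A$. Thus $Z(a)=O(e^\alpha)$ for a typical $a$, and one hopes to
lose only $Z(a)^L$. This is in the spirit of Pl\"unnecke's inequality
\cite{Plu}, in which the growth of one sumset controls the iterated ones.

\subsubsection{Proof Overview of Theorem~\ref{thm:core}}

The difficulty is that the sum above may be dominated by rare points $a$ with
huge $Z(a)$. Deleting those points changes the degrees and can create new
ones. We therefore give each $a$ a capacity $K$, and replace the weights
$1/\deg$ by the edge probabilities of a random greedy matching with these
capacities. Such a matching can be explored with few adaptive queries
\cite{NO,YYI}.

For the analysis we take a maximum-entropy distribution on \emph{routes}
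$(a,u_1,\ldots,u_L)$ from $A$ to $B$, subject to $a$ having entropy at least
$\ln N-\beta$. We prove a dichotomy. Either the algorithm has a good chance of
producing a route, or resampling the first step according to the greedy
matching gains much entropy while raising $\beta$ by a factor of at most $5L$.
The total possible gain is $L\ln\Delta$. Hence the first alternative holds at
one of $L^2$ geometrically spaced values of $\beta$, and we try them all.

\subsubsection{Proof Overview of Theorem~\ref{thm:main}}

For constant $\eps$, matched pairs are at distance $O(\sqrt n)$. We cut this
distance into $L\approx\sqrt{\log n/\log\log n}$ steps of length $s$. Taking
$U=\Lambda_s$ would cost a factor of $\log n$ in the exponent, which is more
than we gain. A second entropy argument shows that a large matching forces
very many comparable pairs. As a result, a random set $U$ of size
$(\log n)^{O(\sqrt n/L)}$ already supports a large matching.

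\subsection{Previous Work}

Canonne, Grigorescu, Guo, Kumar and Wimmer \cite{CGGKW} introduced
$k$-monotonicity testing and gave a one-sided tester with
$2^{O(\sqrt n\log n)}$ queries for constant $k$ and $\eps$. Grigorescu, Kumar
and Wimmer \cite{GKW} then proved that nonadaptive one-sided testers need
$2^{\Omega(\sqrt n/k)}$ queries for $2\le k=o(\sqrt n)$.

Chen, De, Li, Nadimpalli and Servedio \cite{CDLNS} introduced intersectingness
testing. They gave a nonadaptive one-sided tester with
$\mathrm{poly}(n^{\sqrt{n\log(1/\eps)}},1/\eps)$ queries and the one-sided
lower bound quoted above. They also proved a nonadaptive two-sided lower bound
of $2^{\Omega(n^{1/4}/\sqrt\eps)}$ for $\eps\ge\Omega(1/\sqrt n)$. Haviv and
Parnas \cite{HP} gave efficient nonadaptive testers for uniform families in
several ranges of parameters, and asked for the complexity for general $n$,
$k$ and $\eps$.

Erasure-resilient testing was defined by Dixit, Raskhodnikova, Thakurta and
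Varma \cite{DRTV}. Pallavoor, Raskhodnikova and Waingarten \cite{PRW} proved
an exponential nonadaptive lower bound for monotonicity in this model by hiding
a set of variables. The short proof of the lower bound in
Theorem~\ref{thm:uniform} uses the same device.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} states the results
that we quote, and Section~\ref{sec:routes} introduces routes.
Theorems~\ref{thm:core}, \ref{thm:main} and~\ref{thm:uniform} are proved in
Sections~\ref{sec:core}, \ref{sec:cube} and~\ref{sec:uniform}, in that order.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Random variables are written in bold, $H$ is Shannon entropy with natural
logarithms, and $e_i$ is the $i$-th unit vector. Sets $X$ and $X'$ are
\emph{perfectly matched} if there is a matching from $X$ to $X'$ of size
$|X|=|X'|$. We will use K\"onig's theorem: in a bipartite graph, the maximum
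size of a matching equals the minimum size of a vertex cover.

The \emph{deficiency} of a random point $\bz$ of a fixed layer is
$\df(\bz):=\ln N-H(\bz)\ge0$. For an event $E$, let $\df(\bz\mid E)$ be the
deficiency of $\bz$ conditioned on $E$. Revealing whether $E$ occurs lowers
entropy by at most $\ln2$ on average, and deficiencies are nonnegative, so
\begin{equation}\label{eq:cond}
\Pr[E]\cdot\df(\bz\mid E)\le\df(\bz)+\ln2 .
\end{equation}

We need two further results. The first is a routing theorem, applied to
monotonicity testing in \cite{CS}. A \emph{monotone path} changes one $0$ to a
$1$ in each step.

\begin{theorem}[Lehman and Ron \cite{LR}]\label{thm:LR}
If $X\subseteq\Lambda_p$ and $X'\subseteq\Lambda_{p'}$ are perfectly matched
and $p<p'$, then there are $|X|$ vertex-disjoint monotone paths, each starting
in $X$ and ending in $X'$.
\end{theorem}

For the second, order the vertices of a graph uniformly at random and build a
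maximal independent set greedily. To decide whether a vertex is in this set,
examine its earlier neighbors recursively in increasing order. Answer ``no''
as soon as one of them is in the set, and ``yes'' if none is.

\begin{theorem}[Yoshida, Yamamoto and Ito \cite{YYI}]\label{thm:YYI}
In any graph $(V,E)$, the expected number of calls made by this procedure,
summed over all starting vertices, is at most $|V|+|E|$.
\end{theorem}

\section{Maximum-Entropy Routes}\label{sec:routes}

Fix $L\ge1$ and sets $U\subseteq\Lambda_s$, $A\subseteq\Lambda_p$ and
$B\subseteq\Lambda_{p+Ls}$.

\begin{definition}
A \emph{route} is a tuple $(x_0,u_1,\ldots,u_L)\in A\times U^L$ with
$x_L\in B$, where $x_t:=x_0+u_1+\cdots+u_t$. A distribution on routes is
\emph{extremal} if it has the largest entropy among all distributions on
routes with the same law of $\bx_0$ and the same law of $\bx_L$.
\end{definition}

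Since $x_0\preceq x_t\preceq x_L$, the point $x_t$ lies in $\Lambda_{p+ts}$.
For a random route, put
\[
F_t:=H(\bu_t\mid\bx_{t-1})\quad\text{and}\quad G_t:=H(\bu_t\mid\bx_t).
\]
Expanding $H(\bx_{t-1},\bx_t)$ in two ways gives
\begin{equation}\label{eq:incr}
H(\bx_t)-H(\bx_{t-1})=F_t-G_t .
\end{equation}

The concavity in the next lemma is related to the midpoint entropy inequality
of Ollivier and Villani \cite{OV}.

\begin{lemma}\label{lem:extremal}
Every extremal distribution has the following properties.
\begin{enumerate}
\item It is invariant under permutations of the steps $\bu_1,\ldots,\bu_L$.
\item $F_t=H(\bu_t\mid\bx_0,\bu_1,\ldots,\bu_{t-1})$ and
$G_t=H(\bu_t\mid\bx_L,\bu_{t+1},\ldots,\bu_L)$.
\item $F_t$ is nonincreasing and $G_t$ is nondecreasing in $t$. Consequently
$H(\bx_t)$ is concave in $t$, and
$\df(\bx_t)\le\max\{\df(\bx_0),\df(\bx_L)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
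The distributions with given endpoint laws form a convex set, and entropy is
strictly concave, so the maximizer is unique. Permuting the steps preserves
routes, their endpoints, and entropy. This gives item~1.

Consider the Markov chain whose consecutive pairs have the same laws as the
pairs $(\bx_{t-1},\bx_t)$. It starts in $A$, takes steps in $U$ and ends in
$B$, so it is a distribution on routes with the same endpoint laws. Its entropy
is $H(\bx_0)+\sum_tF_t$, which is at least the entropy of the given
distribution. By uniqueness the two coincide. Thus $\bx_0,\ldots,\bx_L$ is a
Markov chain, and so is its reversal. This gives item~2.

Finally, dropping a conditioning variable and swapping $\bu_t$ with
$\bu_{t+1}$ shows that
\[
F_{t+1}\le H(\bu_{t+1}\mid\bx_0,\bu_1,\ldots,\bu_{t-1})=F_t,
\qquad
G_t\le H(\bu_t\mid\bx_L,\bu_{t+2},\ldots,\bu_L)=G_{t+1}.
\]
The rest of item~3 follows from \eqref{eq:incr}.
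\end{proof}

\section{Finding a Route}\label{sec:core}

In this section we prove Theorem~\ref{thm:core}, and we use its notation.

For a positive integer $K$, let $\Gamma_K$ be the following bipartite graph.
Its left vertices are the \emph{slots} $(a,j)\in A\times[K]$. Its right
vertices are the points $y\in\Lambda_{p+s}$. A slot $(a,j)$ is adjacent to $y$
if $y-a\in U$. The \emph{greedy matching} of $\Gamma_K$ is obtained by giving
the edges independent uniform ranks in $[0,1]$, scanning them in increasing
order of rank, and taking each edge whose endpoints are both unmatched. The
algorithm repeats the following experiment.

\begin{quote}
$\Trial(K)$:
\begin{enumerate}
\item Draw $a\in\Lambda_p$ uniformly, and fail if $a\notin A$.
\item Draw $u_1,\ldots,u_L$ independently, each as follows. With probability
$1/2$, take a uniform element of $U$. Otherwise choose fresh ranks and a
uniform $j\in[K]$, and find the partner $y$ of $(a,j)$ in the greedy matching.
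Take $y-a$, or a uniform element of $U$ if the slot is unmatched.
\item Succeed if $a+u_1+\cdots+u_L\in B$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:cost}
For all $A$ and $B$, $\Trial(K)$ can be run with at most $2+2LK\Delta^3$
queries in expectation.
\end{lemma}

To analyze the success probability, fix a matching as in
Theorem~\ref{thm:core}. For a random route write $\ba=\bx_0$ and $\bb=\bx_L$.
A \emph{plan} is a distribution on routes under which $\bb$ is uniform on the
matched points of $B$. In particular $\df(\bb)\le\alpha$. For $\beta\ge\alpha$
define
\[
\Phi(\beta):=\max\big\{H(\bu_1,\ldots,\bu_L\mid\bb):
\text{ plans with }\df(\ba)\le\beta\big\}
\quad\text{and}\quad
K(\beta):=\big\lceil4e^{2L\beta}\big\rceil .
\]
Choosing one route for each matched pair gives a plan with
$\df(\ba)\le\alpha$. So the maximum is over a nonempty compact set, and
$0\le\Phi(\beta)\le L\ln\Delta$.

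\begin{lemma}\label{lem:dichotomy}
For every $\beta\ge\alpha$, $\Trial(K(\beta))$ succeeds with probability at
least
\[
\frac1\Delta\cdot
\exp\Big(-8L^2\beta-L\big(\Phi(5L\beta)-\Phi(\beta)\big)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:core} assuming Lemmas~\ref{lem:cost}
and~\ref{lem:dichotomy}]
Let $\beta_i:=(5L)^i\alpha$. For each $i=0,\ldots,L^2-1$, run
$\lceil3\Delta^2e^{8L^2\beta_i}\rceil$ independent copies of
$\Trial(K(\beta_i))$.

The $L^2$ differences $\Phi(\beta_{i+1})-\Phi(\beta_i)$ sum to at most
$L\ln\Delta$, so one of them is at most $(\ln\Delta)/L$. For this $i$, each
copy succeeds with probability at least $\Delta^{-2}e^{-8L^2\beta_i}$ by
Lemma~\ref{lem:dichotomy}. Hence some copy succeeds with probability at least
$1-e^{-3}$.

By Lemma~\ref{lem:cost}, the expected total number of queries is at most
\[
\Delta^5\exp\big(O(L^2\beta_{L^2})\big)
=\Delta^5\exp\big(\alpha\cdot L^{O(L^2)}\big).
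\]
We stop the algorithm if it exceeds ten times this bound. By Markov's
inequality, it still succeeds with probability at least $0.9-e^{-3}>0.8$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cost}}

Let $m\le|A|K\Delta$ be the number of edges of $\Gamma_K$. The greedy matching
is the random greedy independent set of the line graph of $\Gamma_K$. That
graph has $m$ vertices and maximum degree at most $2K\Delta$. By
Theorem~\ref{thm:YYI}, deciding separately for each edge whether it is matched
takes at most $2K\Delta m$ calls in total, in expectation.

In a call on the edge between $(a,j)$ and $y$, we list the adjacent edges by
asking whether $y-u\in A$ for each $u\in U$. This takes at most $\Delta$
queries. To find the partner of a slot we examine each of its edges, and every
edge belongs to exactly one slot. So the expected number of queries for one
step $u_t$, averaged over $a\in\Lambda_p$ and $j\in[K]$, is at most
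\[
\frac{2K\Delta^2m}{K|\Lambda_p|}\le2K\Delta^3 .
\]
Items~1 and~3 of the experiment use one query each. \qed

\subsection{Properties of the Greedy Matching}

Fix $K$. Call $a\in A$ \emph{heavy} if all $K$ of its slots are matched with
probability more than $1/4$, and \emph{light} otherwise. The matching has at
most $N$ edges, so there are at most $4N/K$ heavy points.

A vertex is \emph{free at time $\tau$} if it is not covered by a matched edge
of rank at most $\tau$. For $y\in\Lambda_{p+s}$, the probability of being free
at time $\tau$ is continuous in $\tau$ and equals $1$ at $\tau=0$. Let
$\tau_y\in(0,1]$ be the largest time in $[0,1]$ at which this probability is
at least $1/2$. If $\tau_y<1$, the probability at time $\tau_y$ is exactly
$1/2$. In that case, let $R_y$ be the law of the point of $A$ whose slot is
matched to $y$, conditioned on $y$ not being free at time $\tau_y$.

\begin{claim}\label{clm:light}
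If $a$ is light and $y-a\in U$, then $y$ is matched to a slot of $a$ with
probability at least $\tau_y/4$.
\end{claim}

\begin{proof}
Let $g_j$ be the edge between $(a,j)$ and $y$. Let $E_j$ be the event that both
of its endpoints are free at time $\tau_y$. Let $E_j'$ be the same event for
the greedy process on $\Gamma_K-g_j$ with the same ranks.

Deleting an edge does not affect the process as long as that edge has not been
taken, so $E_j\subseteq E_j'$. The event $E_j'$ is independent of the rank of
$g_j$. If it occurs and this rank is at most $\tau_y$, then $g_j$ is taken.
Therefore $g_j$ is taken with probability at least $\tau_y\Pr[E_j]$.

At most one of $g_1,\ldots,g_K$ is taken, so the probability in the claim is at
least $\tau_y\Pr[\bigcup_jE_j]$. The union occurs whenever $y$ is free at time
$\tau_y$ and some slot of $a$ is never matched. This has probability at least
$1/2-1/4$.
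\end{proof}

\begin{claim}\label{clm:R}
For every $a\in A$ we have $R_y(a)\le2K\tau_y$ whenever $\tau_y<1$, and
$\sum_{y:\tau_y<1}R_y(a)\le2K$.
\end{claim}

\begin{proof}
$R_y(a)$ is twice the probability that $y$ is matched to a slot of $a$ by an
edge of rank at most $\tau_y$. There are $K$ candidate edges, which gives the
first bound. At most $K$ points are matched to slots of $a$, which gives the
second.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dichotomy}}

Let $K=K(\beta)$, so that $4e^{2L\beta}\le K\le5e^{2L\beta}$. Let
$(\ba,\bu_1,\ldots,\bu_L)$ be drawn from a plan $\pi$ that attains
$\Phi(\beta)$. The entropy of a plan is
$H(\bb)+H(\bu_1,\ldots,\bu_L\mid\bb)$, so $\pi$ is extremal and has entropy
$H(\bb)+\Phi(\beta)$. Put
\[
\by:=\ba+\bu_1\quad\text{and}\quad\bW:=(\bb,\bu_2,\ldots,\bu_L).
\]
Note that $\bW$ determines $\by$. By Lemma~\ref{lem:extremal},
$\df(\by)\le\beta$. The same lemma gives the form of Han's inequality that we
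need:
\begin{equation}\label{eq:han}
L\cdot H(\bu_1\mid\bW)=LG_1\le G_1+\cdots+G_L=\Phi(\beta).
\end{equation}

First we show that the plan rarely starts at a heavy point.

\begin{claim}\label{clm:heavy}
$\Pr[\ba\text{ is heavy}]\le1/L$.
\end{claim}

\begin{proof}
Conditioned on being heavy, $\ba$ has deficiency at least
$\ln(K/4)\ge2L\beta$. Apply \eqref{eq:cond} and use
$\df(\ba)+\ln2\le2\beta$.
\end{proof}

The next claim is the main step. It compares $\pi$ with a plan whose first step
has been resampled.

\begin{claim}\label{clm:exchange}
$\E[\ln(1/\tau_{\by})]\le
H(\bu_1\mid\bW)+\ln(2K)+\Phi(5L\beta)-\Phi(\beta)$.
\end{claim}

\begin{proof}
Let $E$ be the event that $\tau_{\by}<1$. On $E$, draw $\ba'\sim R_{\by}$ with
fresh randomness. Off $E$, set $\ba'=\ba$. Let $\bu_1'=\by-\ba'$. Then
$(\ba',\bu_1',\bu_2,\ldots,\bu_L)$ is a route that ends at $\bb$, so its law
is a plan.

We bound the deficiency of $\ba'$. Suppose that $\Pr[E]>0$, and let $\rho$ and
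$\rho'$ be the laws of $\by$ and $\ba'$ conditioned on $E$. Thus
$\rho'(a)=\sum_y\rho(y)R_y(a)$. The log-sum inequality and the second part of
Claim~\ref{clm:R} give, for every $a$,
\[
\rho'(a)\ln\frac{\rho'(a)}{2K}\le\sum_y\rho(y)R_y(a)\ln\rho(y).
\]
Summing over $a$ yields $\df(\ba'\mid E)\le\df(\by\mid E)+\ln(2K)$.
Conditioning does not increase entropy on average. Omitting any term of
probability zero and using \eqref{eq:cond} twice, we get
\begin{align*}
\df(\ba')
&\le\Pr[E]\big(\df(\by\mid E)+\ln(2K)\big)
   +\Pr[\overline E]\,\df(\ba\mid\overline E)\\
&\le2(\beta+\ln2)+\ln(2K)\ \le\ (2L+6)\beta\ \le\ 5L\beta .
\end{align*}
It follows that $H(\bu_1',\bu_2,\ldots,\bu_L\mid\bb)\le\Phi(5L\beta)$. The two
plans have the same law of $\bW$, so the chain rule gives
\[
H(\bu_1'\mid\bW)-H(\bu_1\mid\bW)\le\Phi(5L\beta)-\Phi(\beta).
\]

It remains to see that
$H(\bu_1'\mid\bW)\ge\E[\ln(1/\tau_{\by})]-\ln(2K)$. Fix a value of $\bW$, and
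with it $\by=y$. If $\tau_y<1$, then by Claim~\ref{clm:R} no value of $\bu_1'$
has conditional probability above $2K\tau_y$. So the conditional entropy is at
least $\ln(1/\tau_y)-\ln(2K)$. If $\tau_y=1$, this bound is negative and holds
trivially.
\end{proof}

We now finish the proof of Lemma~\ref{lem:dichotomy}. Let $Q(\cdot\mid a)$ be
the law of one step in $\Trial(K)$. We always have $Q(u\mid a)\ge1/(2\Delta)$.
If $a$ is light and $a+u\in\zo^n$, Claim~\ref{clm:light} gives
$Q(u\mid a)\ge\tau_{a+u}/(8K)$. By Claim~\ref{clm:heavy},
\begin{equation}\label{eq:step}
\E\left[\ln\frac1{Q(\bu_1\mid\ba)}\right]
\le\E\left[\ln\frac1{\tau_{\by}}\right]+\ln(8K)+\frac{\ln(2\Delta)}L .
\end{equation}

The success probability $P$ is the sum of
$\sigma(a,u_1,\ldots,u_L):=|\Lambda_p|^{-1}\prod_tQ(u_t\mid a)$ over all
routes. Jensen's inequality gives $\ln P\ge\E_\pi[\ln(\sigma/\pi)]$. Since
$\pi$ is invariant under permuting the steps, and $\df(\bb)\le\alpha$,
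\[
\ln\frac1P\le\alpha-\Phi(\beta)
+L\cdot\E\left[\ln\frac1{Q(\bu_1\mid\ba)}\right].
\]
Substitute \eqref{eq:step} and Claim~\ref{clm:exchange}. By \eqref{eq:han},
the resulting term $L\cdot H(\bu_1\mid\bW)$ is cancelled by $-\Phi(\beta)$.
This leaves
\[
\ln\frac1P\le\ln\Delta+\big(\alpha+\ln2+L\ln(16K^2)\big)
+L\big(\Phi(5L\beta)-\Phi(\beta)\big).
\]
Finally, $\alpha+\ln2\le L^2\beta$ and
$L\ln(16K^2)\le L(6+4L\beta)\le7L^2\beta$. \qed

\section{Adaptive Testers over the Hypercube}\label{sec:cube}

In this section we prove Theorem~\ref{thm:main}. We may assume that $n$ is
large. Let
\[
r:=\sqrt{2n\ln(4/\eps)},
\]
and let $\mathcal M$ be the set of points whose weight is within $r/2$ of
$n/2$. By Hoeffding's inequality, at most $\eps2^n/2$ points lie outside
$\mathcal M$. All four testers use the following lemma.

\begin{lemma}\label{lem:pair}
Let $2^{-n^{1/4}}\le\eps\le1/2$. There is an algorithm whose query complexity
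is bounded by \eqref{eq:q} and which, given oracles for
$A,B\subseteq\mathcal M$ with a matching from $A$ to $B$ of size at least
$\eps2^n/(n+1)^6$, finds $a\in A$ and $b\in B$ with $a\preceq b$ with
probability at least $2/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:pair}]
For each property we define $A,B\subseteq\mathcal M$ so that membership can be
decided with at most $n+1$ queries to $f$, and so that any pair $a\preceq b$
certifies that $f$ lacks the property. The tester rejects only if it finds such
a pair. It then suffices to exhibit a large matching when $f$ is $\eps$-far.

\medskip
\noindent\emph{Intersectingness.} Let $A=f^{-1}(1)\cap\mathcal M$, and let $B$
consist of the complements of the points of $A$. If $a\preceq b$, then $a$ and
$\overline b$ are disjoint members of $f^{-1}(1)$. Suppose that every matching
has size less than $\eps2^n/2$. By K\"onig's theorem, the comparable pairs have
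a vertex cover $C_A\cup C_B$ of size less than $\eps2^n/2$, with
$C_A\subseteq A$ and $C_B\subseteq B$. Set $f$ to $0$ on $C_A$, on the
complements of the points of $C_B$, and outside $\mathcal M$. This makes $f$
intersecting with fewer than $\eps2^n$ changes.

\medskip
\noindent\emph{Monotonicity with erasures.} Let $A=f^{-1}(1)\cap\mathcal M$
and $B=f^{-1}(0)\cap\mathcal M$. If every matching has size less than
$\eps2^n/2$, take a vertex cover as before. The indicator of the upward closure
of $A\setminus C_A$ is monotone and vanishes on $B\setminus C_B$. Filling in
the erasures with this indicator gives a completion that is not $\eps$-far from
monotone.

\medskip
\noindent\emph{$k$-monotonicity for $k\in\{2,3\}$.} Let
\[
A=\{a\in\mathcal M:f(a)=0,\text{ and }f(a-e_i)=1
\text{ for some $i$ with }a_i=1\}.
\]
For $k=2$ let $B=f^{-1}(1)\cap\mathcal M$. For $k=3$ let
\[
B=\{b\in\mathcal M:f(b)=1,\text{ and }f(b+e_j)=0
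\text{ for some $j$ with }b_j=0\}.
\]
A pair $a\preceq b$ gives the violating chain $a-e_i,a,b$, followed by $b+e_j$
if $k=3$.

Take a maximal collection of disjoint violating chains in $\mathcal M$, and let
$V$ be the set of points of $\mathcal M$ not on them. For $x\in\zo^n$, let
$\ell(x)$ be the largest length of a chain in $\{z\in V:z\preceq x\}$ on which
$f$ reads $1,0,1,\ldots$. Then $\ell$ is monotone and $0\le\ell\le k$, so
$\ell\bmod2$ is $k$-monotone. It agrees with $f$ at every $x\in V$, since
otherwise $x$ could be appended to a longest chain. So if $f$ is $\eps$-far,
the collection has at least $\eps2^n/8$ chains.

At least $\eps2^n/(n+1)^6$ of these chains have the same sequence of weights.
Keep only those, and let $X_i$ be the set of their $i$-th points. Apply
Theorem~\ref{thm:LR} to $X_1$ and $X_2$. Each path goes from value $1$ to value
$0$, so it meets $A$. This assigns to the points $x_2\in X_2$ distinct points
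$a\in A$ with $a\preceq x_2$. Likewise the points $x_3\in X_3$ are assigned
distinct points $b\in B$ with $x_3\preceq b$: take $b=x_3$ if $k=2$, and apply
Theorem~\ref{thm:LR} to $X_3$ and $X_4$ if $k=3$. Pairing the two points
assigned to each chain gives the required matching.
\end{proof}

We prove Lemma~\ref{lem:pair} in Section~\ref{sec:pair}, after two preparatory
lemmas.

\subsection{Large Matchings Force Many Comparable Pairs}

The inequality \eqref{eq:plusone} in the next proof is the one behind Chao and
Yu's entropy proof of the Kruskal--Katona theorem in Lov\'asz's form
\cite{CY}. We include its derivation.

\begin{lemma}\label{lem:many}
Let $s,\beta\ge1$, and let $X\subseteq\Lambda_p$ and
$X'\subseteq\Lambda_{p+s}$ be perfectly matched with $|X|\ge e^{-\beta}N$. For
a uniform $\bu\in\Lambda_s$,
\[
\E\,\big|\{x\in X:x+\bu\in X'\}\big|\ge\frac{|X|}{D(s,\beta)},
\quad\text{where}\quad
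D(s,\beta):=\left(\frac{140\beta n}{s^2}\right)^s.
\]
\end{lemma}

\begin{proof}
Consider routes from $X$ to $X'$ with $s$ steps, each a unit vector. Because of
the perfect matching, some distribution on routes has $\bx_0$ uniform on $X$
and $\bx_s$ uniform on $X'$. Take an extremal one, and put $M_t:=e^{G_t}\ge1$.

We first show that
\begin{equation}\label{eq:plusone}
M_{t+1}\ge M_t+1\quad\text{for }1\le t<s .
\end{equation}
Let $\bW=(\bx_s,\bu_{t+2},\ldots,\bu_s)$. Using an independent coin, let
$\bz=\bu_{t+1}$ with probability $\theta=1/(1+M_t)$, and $\bz=\bu_t$
otherwise. By Lemma~\ref{lem:extremal}, $(\bz,\bW)$ has the same law as
$(\bu_{t+1},\bW)$. A route never flips a coordinate twice, so
$\bu_t\ne\bu_{t+1}$. Therefore
\[
G_{t+1}=H(\bz\mid\bW)\ge H(\bz\mid\bu_{t+1},\bW)
=\theta\ln\frac1\theta+(1-\theta)\ln\frac1{1-\theta}+(1-\theta)G_t
=\ln(1+M_t).
\]

By Lemma~\ref{lem:extremal}, every $H(\bx_t)$ lies in $[\ln N-\beta,\ln N]$.
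For $1\le j\le s/2$, \eqref{eq:incr} and the monotonicity of $F_t$ give
\[
2\beta\ge2H(\bx_j)-H(\bx_0)-H(\bx_{2j})
\ge\sum_{t=1}^j\ln\frac{M_{t+j}}{M_t}
\ge\sum_{t=1}^j\frac{M_{t+j}-M_t}{M_{t+j}}
\ge\frac{j^2}{M_{2j}},
\]
where the last step uses \eqref{eq:plusone}. Since
$\lfloor t/2\rfloor\ge t/3$ for $t\ge2$, and $M_1\ge1$, we obtain
$M_t\ge t^2/(18\beta)$ for all $t\in[s]$.

The random route has entropy $\ln|X|+\sum_tG_t$. So there are at least
$|X|(s!)^2/(18\beta)^s$ routes. Each comparable pair accounts for exactly $s!$
of them, and $|\Lambda_s|\le n^s/s!$. The expectation in the lemma is therefore
at least $|X|(s!)^2/(18\beta n)^s$. To conclude, use $s!\ge(s/e)^s$ and
$18e^2<140$.
\end{proof}

\subsection{A Small Random Set of Steps}

\begin{lemma}\label{lem:sparse}
Let $s,\alpha\ge1$ and $L\ge2$, and suppose that there is a matching of size at
least $e^{-\alpha}N$ from $A\subseteq\Lambda_p$ to
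$B\subseteq\Lambda_{p+Ls}$. Put $\beta=\alpha+2L$ and
$T=\lceil20L\cdot D(s,\beta)\rceil$. Let $U$ consist of $LT$ independent
uniform samples from $\Lambda_s$. With probability at least $0.9$, there is a
matching from $A$ to $B$ of size at least $e^{-\beta}N$ with all differences
in $LU$.
\end{lemma}

\begin{proof}
We first analyze one batch of $T$ samples. Let $X$ and $X'$ be perfectly
matched subsets of two layers at distance $s$, of size $m\ge2e^{-\beta}N$. We
claim that, except with probability $1/(10L)$, there is a matching from $X$ to
$X'$ of size at least $m/4$ whose differences lie in the batch.

Start with $M=\emptyset$. For each sample $u$ in turn, add to $M$ all pairs
$(x,x+u)\in X\times X'$ whose endpoints are both unused. These pairs are
disjoint from one another. As long as $|M|<m/4$, at least $m/2$ pairs of the
perfect matching are untouched. Lemma~\ref{lem:many}, applied to their
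endpoints, shows that the next sample adds at least $m/(2D(s,\beta))$ pairs in
expectation. If $\eta$ is the probability that $|M|<m/4$ at the end, then
\[
m\ge\E|M|\ge T\eta\cdot\frac m{2D(s,\beta)} .
\]
Hence $\eta\le1/(10L)$, as claimed.

Theorem~\ref{thm:LR} gives $m_0\ge e^{-\alpha}N$ disjoint monotone paths from
$A$ to $B$. Let $X_0$ be the set of their starting points. Suppose that for
some $t<L$ we have found a set $X_t\subseteq\Lambda_{p+ts}$ of at least
$4^{-t}m_0\ge2e^{-\beta}N$ points on the paths. It is perfectly matched to the
set of points $s$ layers higher on the same paths. Apply the claim with a fresh
batch, and let $X_{t+1}$ be the set of upper endpoints of the resulting
matching.

All $L$ batches succeed with probability at least $0.9$. In that case, following
the $L$ matchings backwards from $X_L\subseteq B$ gives a matching from $A$ to
$B$ with differences in $LU$. Its size is at least
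$4^{-L}m_0\ge e^{-\beta}N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}}\label{sec:pair}

Let $L=\lfloor c\sqrt{\ln n/\ln\ln n}\rfloor$, where the constant $c>0$ is
small enough that the factor $L^{O(L^2)}$ in Theorem~\ref{thm:core} is at most
$n^{1/8}$. Put
\[
\alpha=\ln(4/\eps)+(L+7)\ln(n+1)\quad\text{and}\quad\beta=\alpha+2L .
\]

The \emph{type} of a matched pair $(a,b)$ is the triple $(p,s,v)$ defined as
follows. Let $p$ be the weight of $a$, and write the weight of $b-a$ as $Ls+t$
with $0\le t<L$. Let $v$ be the indicator of the first $t$ coordinates in which
$a$ and $b$ differ. Since $a,b\in\mathcal M$, we have $s\le r/L$. There are at
most $(n+1)^{L+1}$ types, so some type is shared by at least $e^{-\alpha}N$
pairs. For this type, the pairs $(a,b-v)$ form a matching from
\[
A':=A\cap\Lambda_p\quad\text{to}\quad B':=\{z\in\Lambda_{p+Ls}:z+v\in B\}.
\]
Conversely, for any type, a comparable pair $(a,z)\in A'\times B'$ yields the
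comparable pair $(a,z+v)\in A\times B$.

The algorithm tries every type with $s\le r/L$. If $s=0$, it checks
$\lceil3e^\alpha\rceil$ uniform points of $\Lambda_p$ for membership in
$A'\cap B'$. If $s\ge1$, it draws $U$ as in Lemma~\ref{lem:sparse} and runs the
algorithm of Theorem~\ref{thm:core} on $A'$ and $B'$, with $\beta$ in place of
$\alpha$. On the type identified above, it succeeds with probability at least
$0.9\cdot0.8>2/3$.

It remains to count queries. The function $D(s,\beta)$ is increasing in $s$
while $s^2\le140\beta n/e^2$, a range that includes $s\le r$. Hence, for
$s\le r/L$,
\[
\ln D(s,\beta)\le\frac rL\cdot\ln\frac{70\beta L^2}{\ln(4/\eps)}
=O\left(\frac{r\ln\ln n}L\right).
\]
The lower bound on $\eps$ gives $\beta=O(n^{1/4})$. So the total number of
queries is at most
\[
(n+1)^{L+1}\cdot\exp\left(O\left(\frac{r\ln\ln n}L\right)\right)
\cdot\exp\big(O(n^{3/8})\big).
\]
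The middle factor dominates, and it has the form \eqref{eq:q}. \qed

\section{Uniform Families}\label{sec:uniform}

In this section we prove Theorem~\ref{thm:uniform}. We identify sets with
their indicator vectors.

\subsection{The Adaptive Tester}

Let $A=\mathcal F\subseteq\Lambda_k$, and let $B\subseteq\Lambda_{k+d}$ consist
of the complements of the members of $\mathcal F$. A comparable pair gives two
disjoint members of $\mathcal F$, and the tester rejects only if it finds one.
Removing the members of $\mathcal F$ that correspond to a vertex cover leaves
an intersecting family. So if $\mathcal F$ is $\eps$-far, K\"onig's theorem
gives a matching of size at least $\eps\binom nk$.

For $j\ge k$ we have $\binom n{j+1}/\binom nj\le(k+d)/(k+1)\le d$, and hence
$N\le d^d\binom nk$. We can therefore apply Theorem~\ref{thm:core} with
$U=\Lambda_1$, $L=d$ and $\alpha=\ln(1/\eps)+d\ln d$. This takes
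$n^5\cdot(2/\eps)^{d^{O(d^2)}}$ queries.

\subsection{The Nonadaptive Lower Bound}

Choose $S\subseteq[n-2]$ of size $d$ uniformly at random, and let
$C=[n-2]\setminus S$, so that $|C|=2k-2$. For each $Z\subseteq C$ of size
$k-1$, call the two $k$-sets
\[
Z\cup\{n-1\}\quad\text{and}\quad(C\setminus Z)\cup\{n\}
\]
\emph{partners}. Two sets of these forms are disjoint exactly when they are
partners. We define two random families, using an independent fair coin for
each $Z$. The first family contains exactly one of the two partners, as chosen
by the coin. The second contains both or neither. No other sets are included.

The first family is always intersecting. By Vandermonde's identity, the number
of pairs of partners is $\binom{2k-2}{k-1}\ge2^{-d-2}\binom nk$. With
probability $1-o(1)$, the second family contains both members of more than a
quarter of these pairs, and is then $2^{-d-4}$-far from intersecting.

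Fix any set of $q$ queries. Two partners determine $S$, as the complement of
their union. So the queries include a pair of partners with probability at most
$q^2/\binom{n-2}d$. For every other choice of $S$, the answers have the same
distribution under the two families. A nonadaptive tester must accept the two
families with probabilities that differ by at least $1/3-o(1)$. Averaging over
its randomness gives $q^2\ge(1/3-o(1))\binom{n-2}d$, and so
$q=\Omega(n^{d/2})$. \qed

\section{Conclusion}\label{sec:conclusion}

We showed that the $2^{\Omega(\sqrt n)}$ one-sided lower bounds for
intersectingness and for $2$- and $3$-monotonicity fail for adaptive testers.
We also showed that for uniform families the gap between adaptive and
nonadaptive testers can be an arbitrarily large polynomial.

What limits Theorem~\ref{thm:main} is the factor $L^{O(L^2)}$ in
Theorem~\ref{thm:core}. It arises because the capacity $K$ must be exponential
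in the current deficiency, so each use of Claim~\ref{clm:exchange} multiplies
the deficiency. If this factor could be replaced by a polynomial in $L$, the
argument of Section~\ref{sec:cube} would give testers with $2^{n^{1/2-c}}$
queries at constant $\eps$, for some $c>0$. We do not know whether this is
possible, or whether these properties can be tested with
$\mathrm{poly}(n,1/\eps)$ adaptive queries.

\end{document}
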